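\documentclass[12pt]{article}
\title{Dominant Pl\"ucker coordinates and the real monodromy
of the Wronski map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb, amsthm, amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Rect}{{\sqsubset\!\!\sqsupset}}
\newcommand{\ordSYT}{\mathsf{SYT}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\ordT}{\mathsf{T}}
\newcommand{\bolda}{\mathbf{a}}
\newcommand{\slide}{\mathrm{slide}}
\newcommand{\bfdef}[1]{\textbf{\emph{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
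\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Purbhoo proved that the monodromy of the Wronski map, along paths of
polynomials with real roots, is given by jeu de taquin. We give a short
proof of this theorem, for all skew shapes and with the same labelling
of the fibres by tableaux. The tableau of a point records which
Pl\"ucker coordinate dominates each coefficient of the Wronskian once
the roots have been spread apart. The sliding rule then follows from
a single three-term Pl\"ucker relation.
\end{abstract}


\section{Introduction}

\subsection{The Wronski map}

Fix integers $0<d<n$, put $N:=d(n-d)$, and let $X$ be the Grassmannian
of $d$-dimensional spaces of complex polynomials of degree less than
$n$. If $f_1,\dots,f_d$ is a basis of $x\in X$, then
$$\Wr(x;z):=\det\big(f_j^{(i-1)}(z)\big)_{i,j=1}^d$$
is a non-zero polynomial of degree at most $N$, determined by $x$ up to
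a scalar. The resulting morphism $\Wr:X\to\PP^N$ is the
\bfdef{Wronski map}. It is finite \cite{EH}, and its fibres are
described by Schubert calculus. For $b\in\CC$, let $X_\nu(b)\subset X$
be the Schubert variety of codimension $|\nu|$ attached to the partition
$\nu$ and to the flag that filters polynomials by their order of
vanishing at $-b$. For $b=\infty$, use the filtration by degree. The
following theorem of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} is
what allows paths of real roots to be lifted to $X$.

\begin{theorem}
\label{thm:mtv}
If $b_1,\dots,b_r\in\RP^1$ are distinct and
$|\nu^1|+\dots+|\nu^r|=N$, then the varieties
$X_{\nu^1}(b_1),\dots,X_{\nu^r}(b_r)$ intersect transversally, and only
in real points.
\end{theorem}

Theorem~\ref{thm:mtv} does not say where a lifted path ends. That
question was answered by Purbhoo \cite[Theorem 3.5]{P1}: the points of a
fibre can be labelled by standard Young tableaux, in such a way that
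moving the roots acts on the labels by Sch\"utzenberger's jeu de taquin.
(See also the survey \cite{Sot2}.) The purpose of this paper is to give
a simpler proof of Purbhoo's theorem.

The proof in \cite{P1} works over Puiseux series. It degenerates $X$ to
the Gel'fand--Tsetlin toric variety, lifts solutions by a theorem of
tropical geometry and Hensel's lemma, and specializes back to $\RR$.
When two roots pass each other in absolute value, it analyzes a
quadratic equation whose discriminant is evaluated by an identity among
Vandermonde determinants. Later descriptions of this monodromy rest on
larger constructions. Speyer \cite{Sp} builds a flat Cohen--Macaulay
family over the moduli space of stable rational curves, which Levinson
and Purbhoo \cite{LP} also use to analyze paths. Halacheva, Kamnitzer,
Rybnikov and Weekes \cite{HKRW} work with Bethe vectors and crystals.

Like \cite{P1}, we take the Mukhin--Tarasov--Varchenko theorem as given
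(see Remark~\ref{rmk:input}). Apart from that and textbook facts about
Grassmannians \cite{Ful}, we use only compactness and the implicit
function theorem. We work over $\CC$ throughout, skew shapes need no
separate argument, and we never solve for the points of a fibre in which
two roots have comparable size.

\subsection{Outline of paper}

Section~\ref{sec:background} sets up notation. In Section~\ref{sec:jdt}
we recall the sliding operation and state Purbhoo's theorem as
Theorem~\ref{thm:main}.

In Section~\ref{sec:labelling} we label the fibres. Each coefficient of
the Wronskian is a positive combination of the Pl\"ucker coordinates
indexed by partitions of one size. We show that a wide gap between two
consecutive roots forces one term of the corresponding coefficient to
dominate the rest, \emph{wherever the other roots may be}. When all gaps
are wide, the dominant partitions form a tableau, and a product of
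elementary matrices shows that each tableau occurs. Labelling by widely
separated roots goes back to Sottile \cite{Sot1} and to Eremenko and
Gabrielov \cite{EG}, and dominance is an archimedean form of the
valuation conditions in \cite{P1,P2}. The matrix product is a standard
device in total positivity \cite{BFZ}; its expansion is close to the
excited diagrams of \cite{IN}.

In Section~\ref{sec:monodromy} we let one gap close and reopen. The
other gaps stay wide, so at most two entries of the tableau can change
places. If their boxes are adjacent, there is only one possible outcome.
If not, a Pl\"ucker relation prevents two coordinates from vanishing,
and their signs tell us where the entries are. The idea of following
signs is taken from the proof of \cite[Theorem 5.5(ii)]{P1}, where it is
applied to the solutions of the quadratic equation mentioned above.


\section{Background on the Wronski map}
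\label{sec:background}

\subsection{Pl\"ucker coordinates}

Let $\Lambda$ be the set of partitions contained in the $d\times(n-d)$
rectangle $\Rect$, ordered by inclusion. The rule
$$E(\nu):=\{\nu_i+d-i \mid 1\le i\le d\}$$
identifies $\Lambda$ with the $d$-element subsets of $\{0,\dots,n-1\}$.
Let $v_\nu$ be the wedge product of the monomials $z^e$, $e\in E(\nu)$,
in increasing order. The \bfdef{Pl\"ucker coordinates} of
$x=\langle f_1,\dots,f_d\rangle$ are defined, up to a common scalar, by
$$f_1\wedge\dots\wedge f_d=\sum_{\nu\in\Lambda}p_\nu(x)\,v_\nu\,.$$
The \bfdef{support} $\{\nu\mid p_\nu(x)\ne0\}$ of $x$ has a greatest
element and a least element. To see this, expand the wedge product of a
basis with distinct degrees, and of a basis with distinct orders of
vanishing at $0$.

By Vandermonde's formula, the monomials $z^e$, $e\in E(\nu)$, have
Wronskian $q_\nu z^{|\nu|}$, where $q_\nu$ is the product of $e'-e$ over
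all pairs $e<e'$ in $E(\nu)$. Multilinearity gives
\begin{equation}
\label{eqn:wronskian}
\Wr(x;z)=\sum_{\nu\in\Lambda}q_\nu\,p_\nu(x)\,z^{|\nu|}\,.
\end{equation}
All we need to know about the $q_\nu$ is that they are positive.

\subsection{Fibres over real roots}

Fix $\mu<\lambda$ in $\Lambda$, and put $m:=|\lambda|-|\mu|$. The
\bfdef{level} of a partition $\nu$ is $|\nu|-|\mu|$. Let $\lambda^\vee$
be the partition complementary to $\lambda$ in $\Rect$, and consider the
Richardson variety
$$Y:=X_\mu(0)\cap X_{\lambda^\vee}(\infty)
=\{x\in X\mid p_\nu(x)=0\text{ unless }\mu\le\nu\le\lambda\}\,.$$
If $\lambda/\mu=\Rect$, then $Y=X$. For $x\in Y$,
equation~\eqref{eqn:wronskian} reads
$$\Wr(x;z)=z^{|\mu|}\sum_{k=0}^m c_k(x)z^k\,,\qquad
c_k(x):=\sum_{\nu\text{ of level }k}q_\nu\,p_\nu(x)\,.$$

An $m$-element set $\bolda\subset\RP^1$ is \bfdef{admissible} if it
omits $0$ when $\mu\ne\varnothing$, and omits $\infty$ when
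$\lambda\ne\Rect$. We always number its elements so that
$|a_1|\le\dots\le|a_m|$, and we put
$$\rho_k:=a_k/a_{k+1}\,,\qquad
\rho:=(\rho_1,\dots,\rho_{m-1})\,,$$
with $\rho_k=0$ if $a_{k+1}=\infty$. An admissible set is
\bfdef{regular} if $|\rho_k|<1$ for all $k$. In the language of
\cite{P1}, admissibility is restrictions (II) and (III), and regularity
adds restriction (I).

Let $Y(\bolda)$ be the set of $x\in Y$ whose Wronskian is proportional
to $z^{|\mu|}\prod_{a_i\ne\infty}(z+a_i)$. For
$S\subset\{1,\dots,m\}$ write $a_S:=\prod_{i\in S}a_i$, and likewise for
other variables. If $\infty\notin\bolda$, then a point of $Y$ lies in
$Y(\bolda)$ exactly when its coordinates can be scaled so that
\begin{equation}
\label{eqn:fibre}
p_\lambda=1\qquad\text{and}\qquad
c_k=q_\lambda\sum_{|S|=m-k}a_S\quad\text{for }0\le k<m\,.
\end{equation}

Let $\ordSYT(\lambda/\mu)$ be the set of standard Young tableaux of
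shape $\lambda/\mu$.

\begin{corollary}
\label{cor:cover}
For admissible $\bolda$, the fibre $Y(\bolda)$ consists of
$|\ordSYT(\lambda/\mu)|$ points, all real. These fibres form a covering
space of the space of admissible sets.
\end{corollary}

\begin{proof}
The Schubert divisor $X_{(1)}(b)$ is the locus where the Wronskian has a
root at $-b$ (for $b=\infty$, where its degree is less than $N$). Hence
$$Y(\bolda)=X_\mu(0)\cap X_{\lambda^\vee}(\infty)\cap
X_{(1)}(a_1)\cap\dots\cap X_{(1)}(a_m)\,.$$
After factors equal to $X$ are dropped, Theorem~\ref{thm:mtv} applies.
By transversality, the number of points is given by Pieri's rule, and
each point varies continuously with $\bolda$.
\end{proof}

\begin{remark}
\label{rmk:input}
The rectangular case of Corollary~\ref{cor:cover} is the one quoted in
\cite{P1}. The skew case is no deeper. An argument in the style of
Eremenko and Gabrielov (cf.\ \cite{LP}) deduces it from the reality
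theorem of \cite{MTV1}, that $x$ is real if all roots of $\Wr(x;z)$ are
real. Indeed, a point of $Y(\bolda)$ is a smooth point of $Y$, as it
lies in the open cell of each of $X_\mu(0)$, $X_{\lambda^\vee}(\infty)$
that is not all of $X$. In real local coordinates, $\Wr|_Y$ is a finite
holomorphic germ $F:(\CC^m,0)\to(\CC^m,0)$ with
$F^{-1}(\RR^m)\subset\RR^m$. Given $v\in\RR^m$, finiteness provides a
holomorphic arc $\phi$ through $0$ with $F(\phi(t))=t^ev$ for some
$e\ge1$. Since $\phi(t)$ is real whenever $t^e$ is real, $\phi$ is a
power series in $t^e$, and so $v$ is in the image of $dF_0$. Thus $F$ is
a local isomorphism.
\end{remark}


\section{Jeu de taquin along real paths}
\label{sec:jdt}

For regular $\bolda$, let $\SYT(\lambda/\mu;\bolda)$ be the set of
fillings obtained from tableaux in $\ordSYT(\lambda/\mu)$ by writing
$a_i$ in place of $i$. A tableau of either kind is determined by its
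\bfdef{chain}
$$\mu=\alpha_0<\alpha_1<\dots<\alpha_m=\lambda\,,$$
where $\alpha_i/\alpha_{i-1}$ is the box containing $i$ or $a_i$.

A path $\bolda_t$, $t\in[0,1]$, of admissible sets is \bfdef{generic} if
$\bolda_t$ is regular except at finitely many times in $(0,1)$, at each
of which just one pair of elements has the same absolute value. This
pair is necessarily $\{b,-b\}$ with $0<b<\infty$.

\begin{definition}[{\cite[Section 3.2]{P1}}]
\label{def:slide}
To \bfdef{slide} $T\in\SYT(\lambda/\mu;\bolda_0)$ along a generic path,
let each entry vary continuously in its box, with one exception: if the
entries $b$ and $-b$ at a non-regular time share a row or a column, keep
the chain constant across that time instead. The tableau reached at
$t=1$ is denoted $\slide_{\bolda_1}(T)$.
\end{definition}

For example, a positive entry that grows past a collection of negative
entries repeatedly trades places with its right or lower neighbour,
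whichever is smaller in absolute value. This is a jeu de taquin slide.

We can now state Purbhoo's theorem. Part (i) specifies the labelling
(see Remark~\ref{rmk:same}), and part (ii) describes the monodromy.

\begin{theorem}
\label{thm:main}
There is a unique family of bijections
$Y(\bolda)\to\SYT(\lambda/\mu;\bolda)$, $x\mapsto T_x$, indexed by the
regular sets $\bolda$, with the following properties.
\begin{enumerate}
\item[(i)] Suppose $0,\infty\notin\bolda$, and let $(\alpha_i)$ be the
chain of $T_x$. For $\mu\le\nu\le\lambda$, as $\rho\to0$,
\begin{equation}
\label{eqn:asymptotics}
\frac{p_\nu(x)}{p_\lambda(x)}=\big(1+O(\|\rho\|)\big)
\prod_{i\in S_\nu}\frac{q_{\alpha_i}}{q_{\alpha_{i-1}}}\,a_i\,,
\end{equation}
where $S_\nu$ is the set of $i$ such that the box
$\alpha_i/\alpha_{i-1}$ lies in $\lambda/\nu$.
\item[(ii)] If $x_t\in Y(\bolda_t)$ is a continuous lift of a generic
path, then $T_{x_1}=\slide_{\bolda_1}(T_{x_0})$.
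\end{enumerate}
\end{theorem}


\section{Labelling the fibres by tableaux}
\label{sec:labelling}

\subsection{One wide gap}

A partition $\alpha$ of level $k$ is \bfdef{dominant} at $x\in Y$ if
$$q_\alpha|p_\alpha(x)|>2\sum_{\nu}q_\nu|p_\nu(x)|\,,$$
where the sum is over the other partitions of level $k$. This is an open
condition on $x$, and at most one partition of each level satisfies it.
So if every point of a path in $Y$ has a dominant partition of level
$k$, that partition is constant along the path.

\begin{lemma}
\label{lem:gap}
There is an $\varepsilon>0$ such that, whenever $\bolda$ is admissible,
$0<k<m$ and $|\rho_k|<\varepsilon$, every point of $Y(\bolda)$ has a
dominant partition of level $k$.
\end{lemma}

\begin{proof}
Otherwise, for some $k$, there is a sequence of counterexamples $x$ with
$\rho_k\to0$. For $r>0$, the substitution $z\mapsto rz$ divides each
$a_i$ by $r$ and multiplies $p_\nu$ by $r^{|\nu|}$, up to a common
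factor. It does not affect dominance, so we may assume that $a_k\to0$
and $a_{k+1}\to\infty$. Since $Y$ is compact, we may also assume that
$x\to y\in Y$. Up to scalars,
$$\Wr(y;z)=\lim\ z^{|\mu|}\prod_{i\le k}(z+a_i)\prod_{i>k}(1+z/a_i)
=z^{|\mu|+k}\,.$$
By \eqref{eqn:wronskian}, the least and greatest elements of the support
of $y$ give the lowest and highest terms of $\Wr(y;z)$. Both therefore
have level $k$, and the support is a single partition. This partition is
dominant at $y$, hence at all nearby points, a contradiction.
\end{proof}

\subsection{A point for each tableau}

\begin{proposition}
\label{prop:existence}
Let $\ordT\in\ordSYT(\lambda/\mu)$ have chain $(\alpha_i)$. If
$0,\infty\notin\bolda$ and $\rho$ is sufficiently small, then there is a
point $x\in Y(\bolda)$ that satisfies \eqref{eqn:asymptotics}, and at
which every $\alpha_k$ is dominant.
\end{proposition}

\begin{proof}
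For $S,S'\subset\{1,\dots,m\}$, say that $S$ is \emph{lower} than $S'$
if $S\ne S'$ and there is a bijection $\pi:S\to S'$ with $i\le\pi(i)$
for all $i\in S$. In that case $a_S/a_{S'}$ is a non-constant monomial
in $\rho$. Note that every other set of size $m-k$ is lower than
$S_{\alpha_k}=\{k+1,\dots,m\}$. In particular,
\eqref{eqn:asymptotics} implies that $\alpha_k$ is dominant for small
$\rho$.

Say that the box in row $r$ and column $c$ lies on \emph{diagonal}
$d-r+c$, and let $h_i$ be the diagonal of the entry $i$ of $\ordT$. Let
$g_h(w)$ be the linear map that sends $z^h$ to $z^h+wz^{h-1}$ and fixes
the other monomials. Removing from $\nu$ a corner on diagonal $h$
amounts to replacing $h$ by $h-1$ in $E(\nu)$. Hence
$g_h(w)v_\nu=v_\nu+wv_{\nu'}$ if $\nu$ has such a corner and $\nu'$ is
the result of removing it, and $g_h(w)v_\nu=v_\nu$ otherwise. The
polynomials $P_\nu(w)$ defined by
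$$g_{h_1}(w_1)\cdots g_{h_m}(w_m)\,v_\lambda=\sum_\nu P_\nu(w)\,v_\nu$$
are the Pl\"ucker coordinates of a point $x(w)\in X$, with
$P_\lambda=1$.

Expanding the product, $P_\nu(w)$ is the sum of $w_S$ over those $S$ for
which one can pass from $\lambda$ to $\nu$ by removing corners on the
diagonals $h_i$, $i\in S$, in decreasing order of $i$. If
$\mu\le\nu\le\lambda$, then $S_\nu$ is such a set: remove the boxes of
$\lambda/\nu$ in decreasing order of their entries. Now let $S$ be any
set contributing to any $P_\nu$, and suppose that $\ell$ of its elements
lie on a given diagonal of $\ordT$. The boxes removed from that diagonal
are the $\ell$ outermost ones of $\lambda$. They lie in $\lambda/\mu$,
and they hold the $\ell$ largest entries on the diagonal. Hence
$\mu\le\nu\le\lambda$, and $S$ is equal to or lower than $S_\nu$.

Thus $x(w)\in Y$, and the substitution $w_i=u_ia_i$ gives
\begin{equation}
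\label{eqn:leading}
P_\nu=a_{S_\nu}\big(u_{S_\nu}+R_\nu(u,\rho)\big)\,,
\end{equation}
where $R_\nu$ is a polynomial that vanishes at $\rho=0$. After division
by $a_{k+1}\cdots a_m$, the equations \eqref{eqn:fibre} for
$x(w)\in Y(\bolda)$ become
$$q_{\alpha_k}u_{k+1}\cdots u_m=q_\lambda+Q_k(u,\rho)\,,
\qquad 0\le k<m\,,$$
where again each $Q_k$ is a polynomial that vanishes at $\rho=0$. At
$\rho=0$, this system has the solution
$u_i=q_{\alpha_i}/q_{\alpha_{i-1}}$, and there its Jacobian matrix in
$u$ is triangular with non-zero diagonal. By the implicit function
theorem, the solution extends holomorphically to all small $\rho$.
Inserting it in \eqref{eqn:leading} gives \eqref{eqn:asymptotics}.
\end{proof}

\begin{example}
Let $d=2$, $n=4$, $\lambda/\mu=\Rect$, and let $\ordT$ have rows $1,2$
and $3,4$. Then $(h_1,h_2,h_3,h_4)=(2,3,1,2)$, and
\begin{align*}
P_{22}&=1\,, & P_{21}&=w_4+w_1\,, & P_{2}&=w_3w_4\,,\\
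P_{11}&=w_2w_4\,, & P_{1}&=w_2w_3w_4\,, &
P_\varnothing&=w_1w_2w_3w_4\,.
\end{align*}
The only term that comes from a lower set is $w_1$ in $P_{21}$.
\end{example}

\subsection{The correspondence}

For $s\ge1$, the map $a\mapsto\mathrm{sgn}(a)|a|^s$ is a homeomorphism
of $\RP^1$ fixing $0$ and $\infty$. It \bfdef{stretches} an admissible
set $\bolda$ to an admissible set $\bolda^{(s)}$, preserving signs and
replacing $|\rho_k|$ by $|\rho_k|^s$. By Corollary~\ref{cor:cover},
lifting the path $s\mapsto\bolda^{(s)}$ gives bijections
$Y(\bolda)\to Y(\bolda^{(s)})$, $x\mapsto x^{(s)}$, and $x^{(s)}$ is
continuous in $(x,s)$.

Let $\bolda$ be regular and $x\in Y(\bolda)$. Choose $s$ so that
$|\rho_k|^s<\varepsilon$ for all $k$. For $0<k<m$, let $\alpha_k(x)$ be
the dominant partition of level $k$ at $x^{(s)}$. By
Lemma~\ref{lem:gap} it exists for every such $s$, and hence does not
depend on $s$. Put $\alpha_0(x):=\mu$ and $\alpha_m(x):=\lambda$.

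\begin{corollary}
\label{cor:labels}
Over the regular sets, each $\alpha_k(x)$ is a locally constant function
of $x$. These partitions form the chain of a tableau
$T_x\in\SYT(\lambda/\mu;\bolda)$, and $x\mapsto T_x$ is a bijection
satisfying Theorem~\ref{thm:main}(i).
\end{corollary}

\begin{proof}
One value of $s$ serves for a neighbourhood of $\bolda$, and dominance
is an open condition, so $\alpha_k$ is locally constant. For the
remaining assertions we may therefore move $\bolda$ slightly, and assume
that $0,\infty\notin\bolda$. For large $s$,
Proposition~\ref{prop:existence} gives a point of $Y(\bolda^{(s)})$ for
each tableau. These points are distinguished by their dominant
partitions, so by Corollary~\ref{cor:cover} they make up the whole
fibre. This proves that $x\mapsto T_x$ is a well-defined bijection. If
$\rho$ is small we can take $s=1$, which gives (i).
\end{proof}

\begin{remark}
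\label{rmk:same}
This is the correspondence of \cite[Section 4]{P1}, which is defined by
the leading terms in \eqref{eqn:asymptotics} and extended to all regular
sets by continuity. (The constants $q_{\alpha_i}/q_{\alpha_{i-1}}$ are
those found in the proof of \cite[Corollary 4.4]{P1}. They are printed
upside down in \cite[Corollary 4.9]{P1}, which has no effect on the
labels.) To recover the points over Puiseux series constructed there,
substitute series $a_i$ of strictly decreasing valuation into the power
series $u_i(\rho)$ from the proof of Proposition~\ref{prop:existence}.
\end{remark}


\section{Monodromy and sliding}
\label{sec:monodromy}

\subsection{When one gap closes}

\begin{proposition}
\label{prop:crossing}
Fix $0<k<m$. Let $\bolda_t\subset\RR\setminus\{0\}$, $t\in[0,1]$, be a
path of admissible sets with regular endpoints, along which $|\rho_j|<1$
for all $j\ne k$. Let $x_t\in Y(\bolda_t)$ be a continuous lift.
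\begin{enumerate}
\item[(a)] We have $\alpha_j(x_0)=\alpha_j(x_1)$ for all $j\ne k$.
\item[(b)] Put $\sigma:=\alpha_{k-1}(x_0)$ and
$\tau:=\alpha_{k+1}(x_0)$. If the two boxes of $\tau/\sigma$ share
neither a row nor a column, then the entry in each of them has the same
sign in $T_{x_0}$ as in $T_{x_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Stretching changes neither chains nor signs, so we may replace $x_t$ by
$x_t^{(s)}$ with $s$ as large as we please. As $s\to\infty$, we have
$\rho_j\to0$ uniformly in $t$ for $j\ne k$, and also $\rho_k\to0$ at
$t=0$ and $t=1$. By Lemma~\ref{lem:gap}, each level $j\ne k$ has a
dominant partition all along the path. (For $j=0$ and $j=m$ this is
immediate from \eqref{eqn:fibre}.) That partition is constant, which
proves (a).

For (b), normalize $p_\lambda(x_t)=1$. All coordinates are then
continuous in $t$, and real by Corollary~\ref{cor:cover}. Put
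$A_j:=|a_{j+1}\cdots a_m|$. For $j\ne k$, every term in the sum for
$c_j$ in \eqref{eqn:fibre}, other than $a_{j+1}\cdots a_m$, has absolute
value at most $|\rho_j|A_j$. So $|c_j|/A_j\to q_\lambda$. By dominance,
there is a constant $C$, independent of $t$ and of large $s$, such that
\begin{equation}
\label{eqn:bounds}
|p_\sigma p_\tau|\ge C^{-1}A_{k-1}A_{k+1}\,,\qquad
|p_\nu|\le CA_j\quad\text{for $\nu$ of level $j\ne k$, $0\le j\le m$}\,.
\end{equation}

Either box of $\tau/\sigma$ can be added to $\sigma$, so we can write
$$E(\sigma)=K\cup\{e,\,e+L\}\,,\qquad E(\tau)=K\cup\{e+1,\,e+L+1\}\,,$$
with $|K|=d-2$ and $L\ge2$. The three-term Pl\"ucker relation for $K$
and the indices $e<e+1<e+L<e+L+1$ is
\begin{equation}
\label{eqn:threeterm}
p_\beta\,p_{\beta'}=p_\sigma\,p_\tau-p_\gamma\,p_{\gamma'}\,.
\end{equation}
Here $\beta,\beta'$ are the two partitions strictly between $\sigma$ and
$\tau$, while
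$$E(\gamma)=K\cup\{e,\,e+1\}\,,\qquad
E(\gamma')=K\cup\{e+L,\,e+L+1\}\,.$$
The levels of $\gamma$ and $\gamma'$ are $k-L$ and $k+L$. If one of
these is outside $\{0,\dots,m\}$, then $p_\gamma p_{\gamma'}=0$.
Otherwise \eqref{eqn:bounds} and $L\ge2$ give
$$\left|\frac{p_\gamma\,p_{\gamma'}}{p_\sigma\,p_\tau}\right|
\le C^3\,\frac{A_{k-L}A_{k+L}}{A_{k-1}A_{k+1}}
=C^3\prod_{i=1}^{L-1}\left|\frac{a_{k-i}}{a_{k+1+i}}\right|
\le C^3|\rho_{k-1}|\longrightarrow0\,.$$
In both cases, for large $s$, \eqref{eqn:threeterm} shows that $p_\beta$
and $p_{\beta'}$ vanish nowhere on the path. Hence the sign of
$p_\beta/p_\tau$ does not depend on $t$. At $t=0$ and at $t=1$,
\eqref{eqn:asymptotics} identifies this sign with the sign of the entry
in the box $\tau/\beta$. The same holds for $\beta'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Corollary~\ref{cor:labels} provides bijections satisfying (i). To prove
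(ii), let $x_t$ lift a generic path $\bolda_t$. While $\bolda_t$ is
regular, the chain of $T_{x_t}$ is constant, so each entry varies
continuously in its box.

Now restrict to a short interval around a non-regular time, at which
$\{a_k,a_{k+1}\}=\{b,-b\}$. If another element equals $0$ or $\infty$ at
that time, push it slightly to one side of that point throughout the
interval. This is a homotopy through paths of admissible sets with
regular endpoints, so it does not change the chains at the two ends of
the lift. Proposition~\ref{prop:crossing} now applies. By (a), every
entry other than the two near $\pm b$ stays in its box, and those two
fill $\tau/\sigma$ at both ends of the interval.

If the boxes of $\tau/\sigma$ share a row or a column, then only one
partition lies strictly between $\sigma$ and $\tau$, so the whole chain
is unchanged. If they do not, then by (b) the positive entry and the
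negative entry each stay in their own box. These are the two rules of
Definition~\ref{def:slide}, and (ii) follows.

Finally, when $0,\infty\notin\bolda$ and $\rho$ is small, (i) forces the
chain of $T_x$ to consist of the dominant partitions at $x$. Every
regular set is joined to such a set by a path of regular sets, so (ii)
determines all the other labels. This proves uniqueness. \qed


\begin{thebibliography}{HKRW}

\bibitem[BFZ]{BFZ}
A. Berenstein, S. Fomin and A. Zelevinsky,
\emph{Parametrizations of canonical bases and totally positive
matrices}, Adv. Math. \textbf{122} (1996), 49--149.

\bibitem[EH]{EH}
D. Eisenbud and J. Harris,
\emph{Divisors on general curves and cuspidal rational curves},
Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[EG]{EG}
A. Eremenko and A. Gabrielov,
\emph{Degrees of real Wronski maps},
Discrete Comput. Geom. \textbf{28} (2002), 331--347.

\bibitem[Ful]{Ful}
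W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[HKRW]{HKRW}
I. Halacheva, J. Kamnitzer, L. Rybnikov and A. Weekes,
\emph{Crystals and monodromy of Bethe vectors},
Duke Math. J. \textbf{169} (2020), 2337--2419.

\bibitem[IN]{IN}
T. Ikeda and H. Naruse,
\emph{Excited Young diagrams and equivariant Schubert calculus},
Trans. Amer. Math. Soc. \textbf{361} (2009), 5193--5221.

\bibitem[LP]{LP}
J. Levinson and K. Purbhoo,
\emph{A topological proof of the Shapiro--Shapiro conjecture},
Invent. Math. \textbf{226} (2021), 521--578.

\bibitem[MTV1]{MTV1}
E. Mukhin, V. Tarasov and A. Varchenko,
\emph{The B. and M. Shapiro conjecture in real algebraic geometry and
the Bethe ansatz}, Ann. of Math. \textbf{170} (2009), 863--881.

\bibitem[MTV2]{MTV2}
E. Mukhin, V. Tarasov and A. Varchenko,
\emph{Schubert calculus and representations of the general linear
group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

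\bibitem[P1]{P1}
K. Purbhoo,
\emph{Jeu de taquin and a monodromy problem for Wronskians of
polynomials}, Adv. Math. \textbf{224} (2010), 827--862.
Statement numbers refer to arXiv:0902.1321.

\bibitem[P2]{P2}
K. Purbhoo,
\emph{Wronskians, cyclic group actions, and ribbon tableaux},
Trans. Amer. Math. Soc. \textbf{365} (2013), 1977--2030.

\bibitem[So1]{Sot1}
F. Sottile, \emph{The special Schubert calculus is real},
Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 35--39.

\bibitem[So2]{Sot2}
F. Sottile, \emph{Frontiers of reality in Schubert calculus},
Bull. Amer. Math. Soc. \textbf{47} (2010), 31--71.

\bibitem[Sp]{Sp}
D. Speyer,
\emph{Schubert problems with respect to osculating flags of stable
rational curves}, Algebr. Geom. \textbf{1} (2014), 14--45.

\end{thebibliography}

\end{document}
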